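\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ord}{\operatorname{ord}}
\begin{document}
\title{\bf Finsler Metrics of the Lorenz Equation and Invariant Algebraic Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The second order equation of the Lorenz system is shown to be the geodesic
equation of a 1-form metric, or of a Finsler metric algebraic in the direction,
if and only if the system has an invariant algebraic surface. All Berwald spaces
with these geodesics are determined. This completes the list of Dryuma and
Matsumoto and proves that the completed list is exhaustive.
\end{abstract}

\section{Introduction}

Let $k>0$, $b>0$ and $r$ be real constants. The trajectories of the Lorenz
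vector field
\begin{equation}
X=k(y-x)\partial_x+(rx-y-xz)\partial_y+(xy-bz)\partial_z \label{X}
\end{equation}
project to the $(x,y)$-plane as the solutions of the \emph{Lorenz equation}
\begin{equation}
k(y-x)y''+ky'^2+\Big(b+1-\frac{ky}{x}\Big)y'-\frac yx
+\frac{x^2y+b(y-rx)}{k(y-x)}=0. \label{lor}
\end{equation}
Any Finsler space with these geodesics is a Douglas space. Two earlier results
are the starting point of this paper.

1) Dryuma and Matsumoto ([6], Theorem 6) realized (\ref{lor}) as the geodesic
equation of a Berwald space for three families of parameters. They searched
among the metrics $\dot x^p(\beta_1\dot x+\beta_2\dot y)^{1-p}$, so their
conditions are only sufficient.

2) Llibre and Zhang [8] and Swinnerton-Dyer [12] proved that the Lorenz system
has no invariant algebraic surfaces beyond those given by the polynomials of
Segur [10] and Ku\'s [7]. For $k,b>0$ these occur in five families.

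We prove that (\ref{lor}) is the geodesic equation of a 1-form metric, or of a
metric algebraic in the direction, exactly in these five families (Theorem 1).
A 1-form metric is then essentially unique, except at one triple of parameters
(Theorem 2). Finally we find all the Berwald spaces (Theorem 3). Besides those
of [6], they are a Riemannian metric for $k=b=1$, a metric for
$(k,b,r)=(1/2,1,0)$, and a family of Kropina metrics for $(k,b)=(1/3,2/3)$.

The main difficulty is that the coefficients of the unknown metric are arbitrary
smooth functions of $(x,y)$, so that 2) does not apply to them. It is overcome
in Propositions 2 and 3.

The relation between Lagrangians and Jacobi multipliers is classical (e.g., [9]).
Riemannian metrisability of a general equation cubic in $y'$ was treated by
Bryant, Dunajski and Eastwood [4]. Demina and Nechitailo [5] recently studied
multipliers of Li\'enard equations which are powers of a quadratic polynomial in
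$y'$, by successive integrations leading to ordinary differential equations in
$x$. Our Proposition 3 begins with a similar integration, but needs no bound on
the degree. The use of weighted components follows [8], and the use of closed
forms and traces follows the theory of Liouvillian integrals [11].

\section{Preliminaries}

All statements are local, over the region $x(y-x)\ne0$. A Finsler metric
$L(x,y;\dot x,\dot y)$ is given by its associated function
$A(x,y,y')=L(x,y;1,y')$ on a connected open set of line elements. Primes on $A$
denote derivatives by $y'$. We assume only that $A$ is smooth and $AA''\neq0$.
The Weierstrass invariant is $W=A''/\dot x^3$. We say that $L$ \emph{realizes}
(\ref{lor}) if the Euler equation $dA'/dx=A_y$ is equivalent to (\ref{lor}).

The following classes of metrics will be considered.

1. \emph{1-form metrics}: $L=L_0(a^1,a^2)$, where $L_0$ is a fixed homogeneous
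function and $a^1,a^2$ are independent 1-forms on the plane. We write $D$ for
the determinant of their coefficients.

2. Metrics of \emph{rational type}: $QA'''=PA''$, where $P,Q$ are polynomials in
$y'$ with smooth coefficients in $(x,y)$, and the coefficients of $Q$ have no
common zero.

3. Metrics of \emph{algebraic type}: $\Pi(y',A)=0$ or $\Pi(y',A'''/A'')=0$, where
$\Pi$ is a polynomial whose coefficients are smooth functions of $(x,y)$ without
common zero. This class contains class 2 and the Randers, Kropina, Matsumoto and
$m$-th root metrics.

4. \emph{Berwald metrics}. We use Berwald's theorem ([2]; [1], 3.5; see also the
classes B(1)--B(3) in [6]). A two-dimensional Berwald space with zero curvature is
locally Minkowski. Where the curvature is non-zero, the metric is locally
\begin{equation}
L=(a^1)^p(a^2)^{1-p}\quad(p\ne0,1)\qquad\text{or}\qquad
L=a^1\exp(a^2/a^1). \label{ber}
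\end{equation}
In the first formula either all data are real, or $a^2=\overline{a^1}$ and
$1-p=\bar p$. Conversely, all metrics (\ref{ber}) are Berwald metrics. Their
Weierstrass invariants are respectively
\begin{equation}
W=p(p-1)D^2(a^1)^{p-2}(a^2)^{-1-p},\qquad
W=D^2(a^1)^{-3}\exp(a^2/a^1). \label{berW}
\end{equation}

A non-constant polynomial $f(x,y,z)$ is a \emph{Darboux polynomial} if
$Xf=\kappa f$ with a polynomial \emph{cofactor} $\kappa$, necessarily of degree
at most one. Its factors are again Darboux polynomials. In the following table
$XF_j=-cF_j$.
\[
\begin{array}{c|l|l|c}
 &\text{parameters}&\text{polynomial}&c\\ \hline
(\mathrm{i})& b=2k & F_1=x^2-2kz & 2k\\
(\mathrm{ii})& b=6k-2,\ r=2k-1 & F_2=x^2z-x^4/(4k)+(ky-rx)^2/k & 4k\\
(\mathrm{iii})& k=1,\ b=4 & F_3=(x^2+4-4r)z-x^4/4+y^2-2xy+rx^2 & 4\\
(\mathrm{iv})& k=b=1 & F_4=y^2+z^2-rx^2 & 2\\
(\mathrm{v})& b=1,\ r=0 & F_5=y^2+z^2 & 2
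\end{array}
\]

\noindent{\bf Theorem A} ([8]; see also [12]). {\it Let $k,b>0$. A real Darboux
polynomial with constant cofactor exists only in the cases {\rm(i)--(v)}. It is a
linear combination of products, all with the same cofactor, of those $F_j$ which
belong to the given parameters.}

\medskip
The sixth polynomial of [8] requires $b=0$. The cases overlap at three triples
$(k,b,r)$. At $(1,4,1)$ we have $F_2=F_3$, and at $(1,1,0)$ we have $F_4=F_5$. At
the \emph{exceptional triple} $(1/2,1,0)$ the cases (i), (ii), (v) meet,
$2F_2=F_5-F_1^2$, and
\[
I=F_5/F_1^2
\]
is a first integral. For any other triple of the table we write $F$ for its
single polynomial, and put $m=(k+1+b)/c$.

\section{Multipliers of the Lorenz equation}

Put $v=k(y-x)$. By the relation $z=(rx-y-vy')/x$ we regard $(x,y,z)$ as
coordinates of a line element. Then $d/dx=X/v$ along the solutions of
(\ref{lor}). If $f$ is of degree one in $z$, then $f\,dx$ is a 1-form on the
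plane.

Write $A=xB(x,y,z)$. We have $A'=-vB_z$, $A_y=xB_y-(1+ky')B_z$ and
$Xv=kv(y'-1)$. Hence $A_y-dA'/dx$ is equal, along the solutions, to
\begin{equation}
\E(B)=X(B_z)-(k+1)B_z+xB_y. \label{E}
\end{equation}
Since $[\partial_z,X]=-x\partial_y-b\partial_z$, we get
$\partial_z\E(B)=X(B_{zz})-(k+1+b)B_{zz}$. Therefore we have

\begin{proposition}
$L$ realizes (\ref{lor}) if and only if $\E(B)=0$. In this case the
\emph{multiplier} $M=B_{zz}=xA''/v^2$ satisfies
\begin{equation}
XM=(k+1+b)M. \label{M}
\end{equation}
\end{proposition}

Conversely, let $M\neq0$ solve (\ref{M}) and $B_{zz}=M$. Then $\E(B)$ depends on
$(x,y)$ only, and it can be removed by adding a function of $(x,y)$ to $B$. Two
metrics which realize (\ref{lor}) with the same $M$ differ by a 1-form whose
Euler expression vanishes, that is, by a closed 1-form.

We now give 1-form metrics for all cases of the table. Each is taken where it is
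defined and $AA''\ne0$.

\medskip\noindent{\bf Example 1.}
If $F_j$ is linear in $z$ and $B=\lambda(x)|F_j|^{1-p}$, then $\E(B)$ is a
multiple of
\[
v\,\frac{d}{dx}(\lambda\,\partial_zF_j)+(cp-k-1)\lambda\,\partial_zF_j
+x\lambda\,\partial_yF_j .
\]
This vanishes for $j=1,2,3$ with
\[
(\lambda,p)=\Big(1,\frac{k+1}{2k}\Big),\quad
\Big(x^{-4},\frac{3k-1}{4k}\Big),\quad
\Big((x^2+4-4r)^{-2},\frac12\Big)
\]
respectively. We obtain the three Berwald metrics of [6], in the form
\[
L_1=x|F_1|^{\frac{k-1}{2k}}\dot x\quad(k\ne1),\qquad
L_2=\frac{|F_2|^{\frac{k+1}{4k}}}{x^3}\,\dot x,\qquad
L_3=\frac{x|F_3|^{1/2}}{(x^2+4-4r)^2}\,\dot x .
\]
For $k=1$, $b=2$ we take $B=\log|F_1|$. Then $X(B_z)=2B_z$ and $B_y=0$, so that
$\E(B)=0$. In this case we put $L_1=x\dot x\log|F_1|$. It is the 1-form metric
$a^1\log|a^2/a^1|$ with $a^1=x\,dx$, $a^2=F_1a^1$.

\medskip\noindent{\bf Example 2.}
In case (iv) put $\Delta=y^2-rx^2$ and $B=\sqrt{F_4}/\Delta$. From
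$X\Delta=-2\Delta-2xyz$ we get
\[
\sqrt{F_4}\,X(B_z)=\frac{xy+2z}{\Delta}+\frac{2xyz^2}{\Delta^2},\qquad
\sqrt{F_4}\,xB_y=-\frac{xy}{\Delta}-\frac{2xyz^2}{\Delta^2}.
\]
Hence $\E(B)=0$, and the same holds with $|F_4|$ in place of $F_4$. The metric
$L_4=x|F_4|^{1/2}\dot x/\Delta$ is, up to sign, the length element of
\begin{equation}
ds^2=\frac{\big((rx-y)\,dx-(y-x)\,dy\big)^2+x^2(y^2-rx^2)\,dx^2}{(y^2-rx^2)^2}.
\label{riem}
\end{equation}
It is positive definite where $y^2>rx^2$.

\medskip\noindent{\bf Example 3.}
In case (v) put $\zeta=z/y$ and $B=|y|^{-k}\ell(\zeta)$. Since
$X\zeta=x(1+\zeta^2)$ and $Xy=-y(1+x\zeta)$, we have
\[
\E(B)=x\,|y|^{-k}y^{-1}\big[(1+\zeta^2)\ell''+k\zeta\ell'-k\ell\big].
\]
This vanishes for
\[
\ell(\zeta)=\frac1k(1+\zeta^2)^{-k/2}+\zeta\int_0^\zeta(1+\tau^2)^{-1-k/2}d\tau,
\qquad \ell''=(1+\zeta^2)^{-1-k/2}.
\]
We obtain the 1-form metric $L_5=a^1\ell(a^2/a^1)$ with $a^1=x|y|^{-k}dx$,
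$a^2=\zeta a^1$.

In Examples 1--3 the multiplier of $L_j$ is locally a constant multiple of
$|F_j|^{-(k+1+b)/c}$.

\medskip\noindent{\bf Example 4.}
At the exceptional triple put $B=(x^4+y^2)^{-2}|F_1|^{-3/2}|F_2|^{5/2}$. Then
$B_{zz}=\frac{15}{16}|F_1|^{-7/2}|F_2|^{1/2}$ solves (\ref{M}), so that $\E(B)$ is
independent of $z$. On the other hand, $\E(B)/B$ is rational in $z$ and $B$ is
not. Hence $\E(B)=0$. We obtain a metric of the first form (\ref{ber}), with
$p=5/2$:
\[
L_*=\frac{x\,|F_2|^{5/2}}{(x^4+y^2)^2\,|F_1|^{3/2}}\,\dot x .
\]

For the converse problem we use the polynomial coordinates $x$, $v$ and
$u=x^2/2-kz$. In them
\begin{equation}
X=v\partial_x+(xu-\gamma v+h)\partial_v+(\delta x^2-bu)\partial_u, \label{Xvu}
\end{equation}
where $\gamma=k+1$, $\delta=b/2-k$ and $h=k(r-1)x-x^3/2$.

\medskip\noindent{\bf Remark 1.}
The equation (\ref{lor}) is not projectively flat on any open set. Indeed, for
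$\eta=v^2/2$ we have $\eta'=xu-\gamma v+h$, and (\ref{lor}) becomes
\[
\eta''=\Big(\frac1x-\frac{k+1+b}{v}\Big)\eta'+(\text{a function of }x,\eta).
\]
By the Lie--Liouville criterion, flatness of such an equation requires the
coefficient of $\eta'$ to be affine in $\eta$, which it is not. The projective
curvatures of (\ref{lor}) were computed in [3].

\section{Darboux polynomials with variable coefficients}

Let $K=\C((x-x_0))$ be the field of formal Laurent series at a point $x_0$. We
consider polynomials $g=\sum g_{ij}u^iv^j$ with coefficients in $K$, or in a
differential extension of $K$ with field of constants $\C$. Let $\kappa$ be an
element of this field. By (\ref{Xvu}), the coefficient of $u^iv^{j+1}$ in
$Xg-\kappa g$ is
\begin{equation}
g_{ij}'+\big(\text{a $\C[x,\kappa]$-linear combination of the $g_{ln}$ with }n>j\big).
\label{tri}
\end{equation}
Descending induction on $j$ gives

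\begin{lemma}
If $\kappa\in\C[x]$ and $Xg-\kappa g\in\C[x,v,u]$, then $g\in\C[x,v,u]$.
\end{lemma}

\begin{proposition}
Suppose that $f\in K[v,u]$, $f\notin K$, divides $Xf$ in $K[v,u]$. Then, after
multiplication by a non-zero element of $K$, $f$ is a Darboux polynomial in
$\C[x,v,u]$ whose cofactor depends on $x$ only.
\end{proposition}

\noindent Proof: (a) \emph{The leading part.} Give $v$ the weight 1, $u$ the
weight 2 and $K$ the weight 0. Then $X=X_1+X_0+$ (terms of negative weight), where
\[
X_1=v\partial_x+xu\partial_v,\qquad X_0=-\gamma v\partial_v-bu\partial_u .
\]
Hence $Xf=(\kappa_1v+\kappa)f$ with $\kappa_1,\kappa\in K$. Let $f_0$ be the part
of $f$ of highest weight, and $f_1$ the part of weight one less. We have
$X_1f_0=\kappa_1vf_0$. If $f_0$ were exactly divisible by $v^j$ with $j\geq1$, then
$X_1f_0$ would be exactly divisible by $v^{j-1}$, which is impossible. Thus the
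weight of $f_0$ is an even number $2N$.

Put $s=v^2/u-x^2$, so that $X_1s=X_1u=0$. Then $f_0=u^NP(s)$ with $P\in K[s]$, and
each coefficient $g$ of $P$ satisfies $g'=\kappa_1g$. Dividing $f$ by a non-zero
coefficient, we may assume that $\kappa_1=0$ and $P\in\C[s]$. By Lemma 1, it
remains to prove that $\kappa\in\C[x]$.

(b) \emph{A formula for $\kappa$.} Write $f_1=vu^{N-1}P(s)U(x,s)$, where
$PU\in K[s]$. With $\varepsilon=b-2\gamma$ we have $X_0s=\varepsilon(s+x^2)$. So
the equation $X_1f_1+X_0f_0=\kappa f_0$ reads
\begin{equation}
xU+(s+x^2)U_x=\kappa+bN-\varepsilon(s+x^2)P'(s)/P(s). \label{U}
\end{equation}
Let $\xi$ run through the roots of $P$, with multiplicities $n_\xi$, and write
\[
U=\sum_{j\ge0}U_j(x)s^j+\sum_\xi\sum_{l=1}^{n_\xi}\frac{U_{\xi,l}(x)}{(s-\xi)^l}.
\]
The positive powers of $s$ in (\ref{U}) give $U_{j-1}'+x^2U_j'+xU_j=0$ for
$j\ge1$. By descending induction all $U_j$ are polynomials. The constant term
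then gives
\begin{equation}
\kappa=(\text{a polynomial in }x)+\sum_\xi U_{\xi,1}'. \label{kap}
\end{equation}
With $q=x^2+\xi$ and $U_{\xi,n_\xi+1}=0$, the polar part at $\xi$ gives
\[
qU_{\xi,l}'+xU_{\xi,l}+U_{\xi,l+1}'=
\begin{cases}-\varepsilon n_\xi\,q,& l=1,\\ 0,& 1<l\le n_\xi.\end{cases}
\]
Put $e_j=\binom{-1/2}{j}q^{-1/2-j}$ and $e_{-1}=0$. Then
$qe_j'+xe_j+e_{j-1}'=0$. Hence the general solution of the homogeneous system is
$U_{\xi,l}=\sum_{j=0}^{n_\xi-l}C_{l+j}e_j$ with constants $C_1,\dots,C_{n_\xi}$.
For either zero $x_*$ of $q$, a particular solution of the full system is given
by the first term below and $U_{\xi,l}=0$ for $l>1$. Thus
\begin{equation}
U_{\xi,1}=-\varepsilon n_\xi\,q^{-1/2}\int_{x_*}^xq^{1/2}dx
+\sum_{j=0}^{n_\xi-1}C_{1+j}e_j . \label{U1}
\end{equation}
It follows that $\kappa$ converges, and that it continues analytically along every
path avoiding the finite set $Z=\{x:P(-x^2)=0\}$. By (\ref{tri}) the coefficients
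of $f$ are obtained by repeated integration from $x$ and $\kappa$. So they converge
and continue in the same way, and the identity $Xf=\kappa f$ persists.

(c) \emph{The points of $Z$.} Continue along any path to a point $x_*\in Z$, and
put $t=x-x_*$, $\xi=-x_*^2$. Write the resulting branch of $U_{\xi,1}$ as
(\ref{U1}), with the integral taken in a small disc about $x_*$. The first term is
holomorphic at $x_*$, also when $\xi=0$. So are the terms of (\ref{kap}) which
belong to the other roots of $P$. If some $C_l\ne0$, the derivative of the sum in
(\ref{U1}) has order at most $-3/2$ in $t$. Thus either all $C_l$ vanish, or
$\ord\kappa\le-3/2$.

The coefficients of $f$ lie in the ring $\C((t^{1/2}))[\log t]$, which is closed
under integration. For polynomials in $v,u$ over this ring define $\ord$ as the
least order of a term, where
\[
\ord\big(t^\nu(\log t)^lu^iv^j\big)=\nu+j/2 .
\]
It is additive on products. By (\ref{Xvu}), $\ord Xf\ge\ord f-1/2$. Hence
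$Xf=\kappa f$ gives $\ord\kappa\ge-1/2$, and all $C_l$ vanish.

Consequently every branch of $U_{\xi,1}$ is holomorphic at the zeros of $q$, and
$U_{\xi,1}$ is an entire function. By (\ref{U1}) it is $O(|x|)$ at infinity, and
therefore a polynomial. Now (\ref{kap}) shows that $\kappa\in\C[x]$. \hfill$\Box$

\section{Rational multipliers}

We first exclude exponential factors. Such factors with polynomial coefficients
were studied in [13]; we prove the statement that we need.

\begin{lemma}
If $R\in\C(x,v,u)$ and $XR=\mu_0+\mu_1x$ with constants $\mu_0,\mu_1$, then
$\mu_0=\mu_1=0$.
\end{lemma}

\noindent Proof: This time give $x,v,u$ the weights $1,2,2$. Then
$X=Y_1+Y_0+k(r-1)x\partial_v$, where
\[
Y_1=v\partial_x+(xu-x^3/2)\partial_v,\qquad
Y_0=-\gamma v\partial_v+(\delta x^2-bu)\partial_u .
\]
$Y_1$ annihilates $u$ and $J=v^2-ux^2+x^4/4$. The field $\C(x,v,u)$ is the function
field of the elliptic curve $v^2=J+ux^2-x^4/4$ over $\C(u,J)$, on which
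$Y_1=v\,d/dx$. In particular the kernel of $Y_1$ is $\C(u,J)$. We use the following
fact.

$(*)$ If $Y_1g=c_0+c_1x+c_2x^2$ with $c_i\in\C(u,J)$, then all $c_i=0$.

Indeed, $dg=(c_0+c_1x+c_2x^2)dx/v$ shows that $g$ has at most simple poles at the
two points at infinity and no other poles. By the Riemann--Roch theorem
$g=g_0+g_1x$ with $g_0,g_1\in\C(u,J)$. Then $Y_1g=g_1v$, which forces $g_1=0$.

Suppose that $\mu=\mu_0+\mu_1x\ne0$, and write $\mu_{[j]}$ for its part of weight
$j$. Expand $R=R_n+R_{n-1}+\cdots$ in homogeneous rational functions, with
$R_n\neq0$. Then $n\ge-1$, and
\[
Y_1R_n=\mu_{[n+1]},\qquad Y_1R_{n-1}+Y_0R_n=\mu_{[n]}.
\]
By $(*)$, $\mu_{[n+1]}=0$ and $R_n=G(u,J)$. So $n$ is even, $n\ge0$, and
$\mu_{[n]}$ is a constant, which is zero if $n\ge2$. From
$Y_1(xv)=J+2ux^2-3x^4/4$ we obtain, with $\beta=(6k-2-b)/3$,
\[
Y_0J=-\tfrac23(b+2)J+\beta ux^2+\tfrac13(4\delta-2\gamma)\,Y_1(xv).
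\]
Therefore $(*)$, applied to the equation of weight $n$, and Euler's identity give
\[
\delta G_u+\beta uG_J=0,\qquad
buG_u+\tfrac23(b+2)JG_J=-\mu_{[n]},\qquad
uG_u+2JG_J=\tfrac n2G .
\]
If $\delta=\beta=0$, then $b=1$ and the last two equations give
$nG/2=-\mu_{[n]}$. Hence $n=0$ and $\mu_0=0$. If $(\delta,\beta)\ne(0,0)$, we combine
the first equation with the second when $n\ge2$, and with the third when $n=0$.
This gives a homogeneous system with the non-zero determinant
$\frac23(b+2)\delta J-b\beta u^2$ or $2\delta J-\beta u^2$. Hence $G$ is constant, and
again $n=0$ and $\mu_0=0$. In both cases $\mu_1x=\mu_{[n+1]}=0$, a contradiction.
\hfill$\Box$

\medskip
Let $\K=K((v-v_0))$. The kernel of $\partial_v$ on $\K$ is $K$.

\begin{proposition}
Let $\omega$ be a closed 1-form in $dx,dv,du$ with coefficients in $\K(u)$, such
that $\omega(X)=k+1+b$. Then one of the cases {\rm(i)--(v)} holds. At the
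exceptional triple
\[
\omega=-\frac52\,\frac{dF_1}{F_1}+\varphi(I)\,dI
\]
with a rational function $\varphi$. At every other triple $\omega=-m\,dF/F$.
\end{proposition}

\noindent Proof: (a) \emph{Dependence on $v$.} Expand at $u=\infty$:
\[
\omega=\sum_n(\alpha_n\,dx+\beta_n\,dv+\theta_n\,du)\,u^n ,
\]
where the coefficients lie in $\K$ and vanish for large $n$. Since $\omega$ is closed,
\[
\partial_v\alpha_n=\partial_x\beta_n,\qquad \partial_v\theta_{n-1}=n\beta_n .
\]
The coefficient of $u^{n+1}$ in $\omega(X)$, namely
\[
x\beta_n+v\alpha_{n+1}+(h-\gamma v)\beta_{n+1}-b\theta_n+\delta x^2\theta_{n+1},
\]
is a constant. Suppose that $\alpha_j,\beta_j,\theta_{j-1}\in K[v]$ for all $j>n$.
Then $\beta_n\in K[v]$, and closedness gives $\alpha_n,\theta_{n-1}\in K[v]$. By
induction all the coefficients lie in $K[v]$. A denominator of a rational function
is found from its expansion by solving linear equations. Hence the coefficients
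of $\omega$ lie in $K(v,u)$.

(b) \emph{Dependence on $x$.} Decompose the coefficient of $du$ into partial
fractions in $u$. By closedness its residues are annihilated by $\partial_x$ and
$\partial_v$. So they lie in $\C$, and are equal at conjugate poles. Subtracting
logarithmic and exact differentials we remove the term in $du$, and what is left is
independent of $u$. Repeating this with $v$, we obtain
\[
\omega=\sum\lambda_i\frac{df_i}{f_i}+dR+\nu\,dx,
\]
where $\lambda_i\in\C\setminus\{0\}$, the $f_i$ are non-associated irreducible
elements of $K[v,u]$, $R\in K(v,u)$ and $\nu\in K$.

Let $f$ be an irreducible factor of the denominator of $R$. If $f$ did not divide
$Xf$, then $XR$ would have a pole of order at least two along $f$, and the other
terms of $\omega(X)$ could not cancel it. So $f$ divides $Xf$. For an $f_i$ which
does not occur in this denominator, the absence of a simple pole in $\omega(X)$
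shows that $f_i$ divides $Xf_i$. By Proposition 2, after changing $\nu$, we may take
all $f_i$ and the denominator $Q$ of $R$ in $\C[x,v,u]$, with cofactors
$\kappa_i,\kappa\in\C[x]$ of degree at most one.

Add to $R$ a primitive of $\nu$, which exists in $K(\log(x-x_0))$, and write the
new $R$ as $g/Q$. Then $\omega=\sum\lambda_i\,df_i/f_i+dR$ and
\[
Xg-\kappa g=\mu Q,\qquad \mu=XR=k+1+b-\sum\lambda_i\kappa_i .
\]
Lemma 1 gives $R\in\C(x,v,u)$, and then Lemma 2 gives
\begin{equation}
XR=0,\qquad \sum\lambda_i\kappa_i=k+1+b . \label{sum}
\end{equation}

(c) \emph{Conclusion.} Since $k+1+b>0$, there is at least one $f_i$. Let $f$ be any
irreducible complex Darboux polynomial with cofactor in $\C[x]$. Multiply together
$f$, $\bar f$ and their images under the symmetry $(x,y)\mapsto(-x,-y)$ of $X$. The
product is real and has a constant cofactor. By Theorem A one of (i)--(v) holds,
and $f$ divides a polynomial described there. This applies to the $f_i$. It also
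applies to the factors of the numerator and denominator of $R$, which have a common
cofactor in $\C[x]$ because $XR=0$.

For a non-exceptional triple, $f$ divides $F$. Now $F$ is irreducible, unless
$F=y^2+z^2$, whose factors $y\pm iz$ have the cofactors $-1\pm ix$. These two
factors must have equal exponents in any combination with constant cofactor. Hence
(\ref{sum}) shows that $R$ is constant and $\omega=-m\,dF/F$.

For the exceptional triple, $f$ divides a product of $F_1$ and of polynomials
$F_5-CF_1^2=F_1^2(I-C)$, $C\in\C$. For $C\ne0$ the latter are irreducible, being
$y^2$ plus a non-square of $\C[x,z]$. For $C=0$ the two factors again have equal
exponents. Since $F_1$ has cofactor $-1$, (\ref{sum}) shows that $R\in\C(I)$ and that
$\omega+\frac52dF_1/F_1$ has the form $\varphi(I)dI$. \hfill$\Box$

\section{Geodesics of algebraic and 1-form metrics}

Let $L$ realize (\ref{lor}), and fix a line element $(x_0,v_0,u_0)$. We replace
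smooth functions by their Taylor series there, which lie in the differential field
$\K((u-u_0))$. The series $\omega$ of $dM/M$ is closed, and $\omega(X)=k+1+b$ by
(\ref{M}). Its coefficient of $du$ is
\[
\theta=\frac{M_u}{M}=\frac{x}{kv}\,\frac{A'''}{A''}.
\]
Differentiating $X\log|M|=k+1+b$ by $u$, we get
\[
X\theta+xM_v/M-b\theta=0 .
\]

Suppose that $L$ is of algebraic type. As $y'$ is affine in $u$, the series $\theta$
is algebraic over $\K(u)$. So the finite extension $\mathcal L=\K(u)(\theta)$ is
stable under the three derivations. By the last equation it contains $M_v/M$, and
by (\ref{M}) it contains $M_x/M$. The trace of $\mathcal L$ over $\K(u)$ commutes with
the derivations. Hence the trace of $\omega$, divided by $[\mathcal L:\K(u)]$,
satisfies the hypotheses of Proposition 3, and one of (i)--(v) holds.

Next suppose that $L$ is a 1-form metric. Locally $L=a^1\ell(\tau)$ with
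$\tau=a^2/a^1$, and
\begin{equation}
W=D^2(a^1)^{-3}\ell''(\tau). \label{W1}
\end{equation}
Write $da^\alpha=T^\alpha dx\wedge dy$. If $T^1=T^2=0$ on an open set, $L$ is locally
Minkowski there, contrary to Remark 1. So we may choose a point where
$(T^1,T^2)\neq(0,0)$. The Douglas condition for 1-form metrics ([6], Theorem 5) says
that at this point
\[
T^1(\ell-\tau\ell')+T^2\ell'=C(\tau)\,\ell''
\]
with a polynomial $C$ of degree at most three. Differentiation gives
\[
C\ell'''=(T^2-T^1\tau-C')\,\ell''.
\]
As $\ell''\neq0$, the polynomial $C$ is not zero. Thus $\ell'''/\ell''$ is rational.
By (\ref{W1}), $L$ is of rational type near every line element of a dense open set.

Together with Examples 1--3, these two arguments prove

\begin{theorem}
Let $k,b>0$. The following conditions are equivalent.

{\rm(a)} The Lorenz equation is locally the geodesic equation of a 1-form metric.

{\rm(b)} It is locally the geodesic equation of a metric of algebraic type.

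{\rm(c)} The parameters belong to one of the cases {\rm(i)--(v)}, that is, the Lorenz
system has an invariant algebraic surface.
\end{theorem}

If $L$ is of rational type, then $\mathcal L=\K(u)$ and Proposition 3 applies to
$\omega$ itself, at every line element. For a non-exceptional triple, the smooth form
$F\,dM/M+m\,dF$ therefore vanishes at every line element, and $M=C|F|^{-m}$.

For the exceptional triple we get in the same way $d(M|F_1|^{5/2})\wedge dI=0$. Hence
$M=|F_1|^{-5/2}\Phi(I)$ near any line element with $F_1I_z\ne0$. Over the base point
of this element, $M_z/M$ is a rational function of $z$, and so it is determined by its
Taylor series. This gives $\Phi'/\Phi=\varphi$. In view of the observation after
Proposition 1, we have

\begin{theorem}
Let $L$ be a 1-form metric, or a metric of rational type, which realizes the Lorenz
equation. Then the following holds near every line element of a dense open set.

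{\rm(1)} If $(k,b,r)\ne(1/2,1,0)$, then $L=CL_j+dS$, where $C\ne0$ is a constant, $S$
is a function of $(x,y)$, and $L_j$ is the metric of Examples 1--3 belonging to the
parameters.

{\rm(2)} If $(k,b,r)=(1/2,1,0)$, then the multiplier of $L$ is $|F_1|^{-5/2}\Phi(I)$,
where $\Phi'/\Phi$ is rational.
\end{theorem}

\section{Lorenz equation and Berwald spaces}

Let a Berwald metric $L$ realize (\ref{lor}). By Remark 1 its curvature is non-zero
on a dense open set. There $L$ has one of the forms (\ref{ber}), and Theorem 2
applies.

Over a fixed point $(x,y)$ we continue $W$ to complex directions. We call a direction
\emph{singular} if $W$ is not holomorphic and non-zero there. It has the
\emph{exponent} $e$ if $W$ is a unit times the $e$-th power of a linear form vanishing
in that direction, and it is \emph{irregular} if there is no such $e$. When no
direction is irregular, the exponents have sum $-3$. By (\ref{berW}), a Berwald metric
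has one of the following patterns:

(A) the exponents $p-2$ and $-1-p$, with $p\neq0,1$, and no other singular direction;

(B) one irregular direction, and no other singular direction.

In pattern (A) with $p\ne-1,2$ both exponents are non-zero. Then $W$ determines $p$
and the directions $a^1=0$, $a^2=0$, up to their interchange. It therefore determines
the metric, by
\begin{equation}
L=\frac{W}{p(p-1)}\Big(\frac{a^1a^2}{D}\Big)^2. \label{rec}
\end{equation}

First we deal with the non-exceptional triples. Here $M=C|F|^{-m}$, so that (B) does
not occur. The exponents over a general point are as follows.
\[
\begin{array}{c|c|c}
\text{case}&\text{at the zeros of }F&\text{at }\dot x=0\\ \hline
(\mathrm{i})&-(3k+1)/(2k)&(1-3k)/(2k)\\
(\mathrm{ii})&-(7k-1)/(4k)&-(5k+1)/(4k)\\
(\mathrm{iii})&-3/2&-3/2\\
(\mathrm{iv})&-3/2,\ -3/2&0\\
(\mathrm{v})&-(k+2)/2,\ -(k+2)/2&k-1
\end{array}
\]
Case (v) has three singular directions unless $k=1$, and then it is contained in (iv).
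Case (i) with $k=1$ has the exponents $-2,-1$, which would require $p=0$ or $1$. So
these cases are excluded. In the remaining cases $L_j$ is a Berwald metric. Since
$k>1/3$ in (ii), there are two singular directions, except in (i) with $k=1/3$. Apart
from this last case, (\ref{rec}) gives $L=CL_j$.

Now let $k=1/3$, $b=2/3$, and put $\sigma=F_1dx$. Then $L_1=\pm x\,dx^2/\sigma$.
Writing $dS=S_1dx+S_2\sigma$, we have by Theorem 2
\[
L=C\,\frac{x\,dx^2+S_1\,dx\,\sigma+S_2\,\sigma^2}{\sigma}.
\]
The only singular direction is $\sigma=0$, with the exponent $-3$. So $L$ is a Berwald
metric exactly when it has the form $(a^1)^2/a^2$ with $a^2$ proportional to $\sigma$.
This means that the numerator has zero discriminant, and we obtain
\begin{equation}
L=C\,\frac{(2x\,dx+S_1\sigma)^2}{4x\,\sigma},\qquad S_1^2=4xS_2 . \label{kro}
\end{equation}
The condition on $S$ is one equation of the first order, solved for $S_2$. Its local
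solutions depend on an arbitrary function of one variable.

Finally we deal with the exceptional triple, where $M=|F_1|^{-5/2}\Phi(I)$. Over a
general point, $I$ is a map of degree two on the line of directions. It has a double
pole at $F_1=0$. It takes the value 1 simply at $F_2=0$ and at $\dot x=0$. Each pole of
$\Phi'/\Phi$ other than 1 and $\infty$ is taken at two further distinct directions.

Near $F_2=0$ the function $W$ is a unit times $\Phi(I)$. Near $\dot x=0$ it is a unit
times $\dot x^{-1/2}\Phi(I)$. So at least one of these two directions is singular. It
follows that $\Phi'/\Phi$ has no finite pole other than 1, for otherwise there would be
three singular directions. A multiple pole of $d\Phi/\Phi$ at 1 or at $\infty$ would
give an irregular direction together with another singular one, which fits neither (A)
nor (B). Hence $\Phi=C|I-1|^e$, and $M$ is a constant multiple of
$|F_1|^{-5/2-2e}|F_2|^e$. The exponents at $F_1=0$, $F_2=0$ and $\dot x=0$ are
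\[
-\tfrac52-2e,\qquad e,\qquad e-\tfrac12 .
\]
One of them must vanish, so that $e=0$, $-5/4$ or $1/2$. These are the multipliers of
$L_1$, $L_2$ and $L_*$. Each has two singular directions, and (\ref{rec}) determines the
metric.

Collecting the three cases, we obtain

\begin{theorem}
Let $k,b>0$. The Lorenz equation is locally the geodesic equation of a Berwald space if
and only if one of the following conditions holds:

{\rm(1)} $b=2k$, $k\ne1$, $r$ arbitrary;

{\rm(2)} $b=6k-2$, $r=2k-1$;

{\rm(3)} $k=1$, $b=4$, $r$ arbitrary;

{\rm(4)} $k=1$, $b=1$, $r$ arbitrary.

\noindent Near every line element of a dense open set, and up to a constant factor, the
metric is $L_1$, $L_2$, $L_3$, $L_4$ respectively, with two exceptions. For
$(k,b,r)=(1/2,1,0)$ there are exactly three metrics, $L_1$, $L_2$ and $L_*$. For
$(k,b)=(1/3,2/3)$ the metrics are exactly those of the family (\ref{kro}).
\end{theorem}

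\noindent{\bf Remark 2.}
The Riemannian metrics of any signature are the metrics (\ref{ber}) with $p=1/2$.
Therefore (\ref{lor}) is the geodesic equation of such a metric if and only if $k=1$ and
$b=1$ or $4$. The only positive definite ones are the positive multiples of
(\ref{riem}) on $y^2>rx^2$.

\section*{Conclusion}

The 1-form metrics and the metrics algebraic in the direction exist for the Lorenz
equation precisely when the Lorenz system has an invariant algebraic surface. In
particular, at the classical values $k=10$, $b=8/3$, $r=28$ no such metric, and no
Berwald metric, has the Lorenz curves as geodesics, even on a small open set of line
elements. Some restriction on the metric is needed for a statement of this kind, since
(\ref{M}) has local solutions for all parameters and each of them gives a Douglas
metric. For metrics of algebraic but not rational type we have determined the possible
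parameters only; their uniqueness is not settled here.

\section*{References}
\begin{itemize}
\item[1] P.L. Antonelli, R.S. Ingarden and M. Matsumoto: The Theory of Sprays and
Finsler Spaces with Applications in Physics and Biology, Kluwer, Dordrecht, 1993.
\item[2] L. Berwald: On Finsler and Cartan geometries III, Ann. of Math. 42 (1941), 84.
\item[3] L.A. Bordag and V.S. Dryuma: Investigation of dynamical systems using tools of
the theory of invariants and projective geometry, arXiv:solv-int/9705006.
\item[4] R.L. Bryant, M. Dunajski and M. Eastwood: Metrisability of two-dimensional
projective structures, J. Differential Geom. 83 (2009), 465.
\item[5] M.V. Demina and V.G. Nechitailo: Jacobi last multipliers and metrisability of
Li\'enard differential equations, arXiv:2610.29597.
\item[6] V.S. Dryuma and M. Matsumoto: Finsler-geometrical approach to the studying of
nonlinear dynamical systems, arXiv:solv-int/9803003.
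\item[7] M. Ku\'s: Integrals of motion for the Lorenz system, J. Phys. A 16 (1983), L689.
\item[8] J. Llibre and X. Zhang: Invariant algebraic surfaces of the Lorenz system,
J. Math. Phys. 43 (2002), 1622.
\item[9] M.C. Nucci and P.G.L. Leach: An old method of Jacobi to find Lagrangians,
arXiv:0807.2796.
\item[10] H. Segur: Solitons and the inverse scattering transform, in Topics in Ocean
Physics, North-Holland, Amsterdam, 1982.
\item[11] M.F. Singer: Liouvillian first integrals of differential equations,
Trans. Amer. Math. Soc. 333 (1992), 673.
\item[12] P. Swinnerton-Dyer: The invariant algebraic surfaces of the Lorenz system,
Math. Proc. Cambridge Philos. Soc. 132 (2002), 385.
\item[13] X. Zhang: Exponential factors and Darbouxian first integrals of the Lorenz
system, J. Math. Phys. 43 (2002), 4987.
\end{itemize}

\end{document}
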